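\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BG}{{\bf G}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1:}\ }
\newcommand{\claimproof}[1]{\medskip\noindent{\em Proof of Claim #1:}\ }

\begin{document}

\title{A characterization of orientable and non-orientable partial duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two graphs are the cores of partially dual orientable ribbon graphs, and when they are the cores of partially dual non-orientable ribbon graphs. This corrects and strengthens I.~Moffatt's characterization of partially dual graphs. In the case of natural duality it decides the orientability that J.~Edmonds' theorem leaves undetermined. Our criteria concern a correspondence between half-edges and can be tested in polynomial time, while finding a suitable correspondence is NP-hard. As an application, we compute the maximum orientable genus of a directed embedding of an arbitrary Eulerian digraph in polynomial time.
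\end{abstract}

\maketitle

\section{Introduction and motivation}\label{s.intro}

The partial dual $\BG^A$ of a ribbon graph $\BG$, defined by S.~Chmutov in \cite{Ch}, is the result of dualizing only those edges that lie in a chosen set $A$. Taking every edge gives the natural dual $\BG^*$. Two abstract graphs are called \emph{partial duals} if they are the cores (underlying graphs) of $\BG$ and $\BG^A$ for some $\BG$ and $A$. One would like to recognize this relation from the two graphs alone. For natural duality this was done by J.~Edmonds.

\begin{theorem}[Edmonds \cite{Ed}]\label{t.ed}
A bijection between the edge sets of two connected graphs comes from a dual embedding in some surface if and only if, at every vertex of either graph, the incident edges (loops taken twice) correspond to an Eulerian subgraph of the other graph.
\end{theorem}

Here \emph{Eulerian} means connected with all degrees even. In \cite{Mo}, I.~Moffatt extended Theorem~\ref{t.ed} to partial duality. He asks for an edge bijection that satisfies Edmonds' criteria on a set $A$, and that respects certain incidences on the remaining edges. This characterization is used in \cite{HM} to study bipartite partial duals.

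Partial duality preserves orientability, but neither theorem says whether the ribbon graph it produces can be made orientable. Edmonds pointed this out himself (see the account in \cite{EE1}). The question is substantial even when one graph $H$ has at most two vertices.

If $H$ has one vertex, the question is whether the other graph has an orientable embedding with one face. This is decided by Xuong's theorem \cite{Xu}, and in polynomial time by Furst, Gross and McGeoch \cite{FGM}.

If $H$ is a \emph{dipole} (two vertices joined by parallel edges), the question is whether the other graph has an orientable \emph{bi-eulerian} embedding, that is, one with two faces each bounded by an Euler circuit. For digraphs with all in- and out-degrees equal to two, this problem was studied by Andersen, Bouchet and Jackson \cite{ABJ}, and Geelen, Iwata and Murota \cite{GIM} solved it in polynomial time. For general Eulerian digraphs there are sufficient conditions: for tournaments in \cite{BCMM}, and under degree or density hypotheses in the work of Ellingham and Ellis-Monaghan \cite{EE1,EE2}. The non-orientable bi-eulerian problem is solved in \cite{EE1}. We know of no earlier criterion, of either kind, for a general pair of graphs.

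We give both criteria, for arbitrary graphs and arbitrary $A$. On the way we repair the theorem of \cite{Mo}: its conditions, as stated in the arXiv version, are not sufficient (Example~\ref{ex.counter}).

Our criteria are expressed with half-edges. A \emph{correspondence} $(\varphi,A)$ between graphs $G$ and $H$ consists of a bijection $\varphi$ between their half-edges that takes edges to edges, and a set $A\subseteq\E(G)$. For a vertex $v$ of $G$, the \emph{link} $H_v$ is a digraph on vertices of $H$, with one arc for each half-edge $x$ at $v$. The arc starts at the vertex that carries $\varphi(x)$. It runs along the edge containing $\varphi(x)$ if $x$ belongs to an edge of $A$, and it is a loop otherwise. The links $G_w$, for $w\in\V(H)$, are defined in the same way from $\varphi^{-1}$. The correspondence is \emph{balanced} if in-degree equals out-degree throughout every link.

Two more objects are read off from a correspondence. An \emph{odd circuit} (Definition~\ref{d.odd}) is a cyclic sequence of incidences that could form the centre of a M\"obius band. The \emph{duality matrix} $T(\varphi,A)$ of a balanced correspondence (Definition~\ref{d.T}) is an explicit skew-symmetric matrix, of order at most $4|\E(G)|$, whose entries are affine functions of some indeterminates. We write $\nul$ for nullity.

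\begin{theorem}[Main Theorem]\label{t.intro}
Let $G$ and $H$ be graphs without isolated vertices.
\begin{enumerate}
\item $G$ and $H$ are partial duals if and only if there is a correspondence whose links, taken as undirected graphs, are all Eulerian.
\item They are the cores of partially dual non-orientable ribbon graphs if and only if there is a correspondence as in \textup{(1)} that has an odd circuit.
\item They are the cores of partially dual orientable ribbon graphs if and only if there is a balanced correspondence with
\[ \nul T(\varphi,A)=|\V(G)|+|\V(H)|. \]
\end{enumerate}
For a given correspondence, each condition can be tested, and the ribbon graphs constructed when it holds, in deterministic polynomial time.
\end{theorem}

We prove this in Section~\ref{s.pdg} as Theorem~\ref{t.main}, in a form that also prescribes $A$ and the bijection between edges. Part (1) is the corrected form of Moffatt's theorem, and its proof adapts Edmonds' argument. Parts (2) and (3) are, to our knowledge, new even for natural duality.

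Part (3) gives a formula and a polynomial-time algorithm for the maximum orientable genus of a directed embedding of any Eulerian digraph (Corollary~\ref{c.genus}). In particular, it removes the degree restriction from the result of \cite{GIM} quoted above. The use of a rank is in the tradition of Tutte's matrix \cite{Tu} and the Cohn--Lempel equality \cite{CL}. Simpler conditions fail: Wang and Yan \cite{WY} recently showed that the odd-component condition of \cite{ABJ} is not sufficient, already for the digraphs considered there.

The search over correspondences in the theorem cannot be replaced by a polynomial-time test unless $\mathrm P=\mathrm{NP}$. Theorem~\ref{t.np} shows that finding $A$ is NP-hard. It also shows that, with $A=\E(G)$ and the edge bijection given, finding the half-edge bijection in (3) is NP-hard.

\smallskip

Section~\ref{s.rg} encodes ribbon graphs by matchings. Section~\ref{s.pd} uses this encoding to turn partial duality into a problem about cycles, and contains the counterexample. In Section~\ref{s.mat} we show that the rank of one matrix solves a minimization problem over permutations; this is the central step. The main theorem and its consequences occupy Section~\ref{s.pdg}.

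\section{Ribbon graphs}\label{s.rg}

Graphs are finite and may have loops and parallel edges. Each edge consists of two half-edges. Partial duality leaves isolated vertices untouched, so they only impose the condition that $G$ and $H$ have equally many of them. We assume from now on that there are none, and that there is at least one edge. Bold letters denote ribbon graphs.

\begin{definition}
A \emph{ribbon graph} is a surface with boundary built from discs, called \emph{vertices}, and rectangles, called \emph{edges}. Each rectangle is glued along two opposite sides, its \emph{ends}, to arcs on the boundaries of vertices, all these arcs being disjoint. The other two sides are its \emph{free sides}. The \emph{core} is the graph with these vertices and edges, whose half-edges are the ends.
\end{definition}

We use the standard description by flags (see \cite{Li}). Let $D$ be a set of half-edges, and let $\bar x$ be the other half of the edge containing $x$. Each $x\in D$ has two \emph{flags} $x^+$ and $x^-$, with signs $\sgn x^\pm=\pm1$. For each edge $\{x,\bar x\}$ take a rectangle with corners
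\begin{equation}\label{e.corners}
x^+,\quad x^-,\quad \bar x^+,\quad \bar x^-
\end{equation}
in this cyclic order, and with ends $x^+x^-$ and $\bar x^+\bar x^-$. Let $\theta$ be the matching that consists of the pairs $\{x^+,x^-\}$.

Given a perfect matching $\tau$ of the flags, join the two corners in each pair of $\tau$ by an arc. These arcs and the ends form disjoint circles. Capping the circles with discs gives a ribbon graph $\BG(\tau)$, and every ribbon graph arises in this way. The vertices of $\BG(\tau)$ are the cycles of $\theta\cup\tau$, where a pair that lies in both matchings counts as a cycle of length two.

A \emph{signing} is a map $\varepsilon$ from the flags to $\{\pm1\}$ that equals either $\sgn$ or $-\sgn$ on the four flags of each edge. We say that $\tau$ \emph{alternates} for $\varepsilon$ if the two flags in each of its pairs have opposite signs.

\begin{lemma}\label{l.or}
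$\BG(\tau)$ is orientable if and only if $\tau$ alternates for some signing.
\end{lemma}
\begin{proof}
Signings correspond to choices of an orientation of every rectangle: let the boundary run along each end from its positive flag to its negative flag. These orientations extend over a vertex exactly when all the ends on its boundary point the same way around it. This happens exactly when each arc of $\tau$ on that boundary joins a negative flag to a positive one.
\end{proof}

The matchings that alternate for $\sgn$ are those of the form
\[ \tau_\sigma=\bigl\{\{x^-,\sigma(x)^+\}:x\in D\bigr\}, \]
where $\sigma$ is a permutation of $D$. This permutation is the rotation system of $\BG(\tau_\sigma)$. We write $\cyc(\sigma)$ for its number of cycles, and we compose permutations from right to left.

The \emph{medial graph} $M(\tau)$ has a vertex for each rectangle and an edge for each pair of $\tau$, joining the rectangles that contain its two flags. It is $4$-regular.

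\section{Partial duality}\label{s.pd}

\subsection{Partial duals and flags}

\begin{definition}[\cite{Ch}]
Let $A$ be a set of edges of $\BG$. Delete the edges outside $A$, and cap each boundary component of what remains with a disc. These discs are the vertices of the \emph{partial dual} $\BG^A$. Its edges are the rectangles of $\BG$, those in $A$ being attached along their free sides and the others along their ends.
\end{definition}

Define an involution $\alpha$ of $D$ by $\alpha x=\bar x$ if $x$ belongs to an edge of $A$, and $\alpha x=x$ otherwise. Put
\[ \theta_A=\bigl\{\{x^+,(\alpha x)^-\}:x\in D\bigr\}. \]
By \eqref{e.corners}, the pairs of $\theta_A$ are the sides along which the rectangles are attached in $\BG(\tau)^A$. So the vertices of $\BG(\tau)^A$ are the cycles of $\theta_A\cup\tau$. This view of partial duality is developed in \cite{CV,EZ}. Recall from \cite{Ch} that $\BG^A$ is orientable if and only if $\BG$ is.

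\subsection{Correspondences and links}

Let $(\varphi,A)$ be a correspondence between $G$ and $H$, and let $D$ be the set of half-edges of $G$. Write $g(x)$ for the vertex of $G$ that carries $x$, and $h(x)$ for the vertex of $H$ that carries $\varphi(x)$. The links are then as follows.
\begin{itemize}
\item $H_v$ has an arc $h(x)\to h(\alpha x)$ for each $x$ with $g(x)=v$.
\item $G_w$ has an arc $g(x)\to g(\alpha x)$ for each $x$ with $h(x)=w$.
\end{itemize}
The vertices of a link are the endpoints of its arcs. When we call a link connected or Eulerian, we ignore directions.

\begin{definition}
The \emph{type} of $x^+$ is $(g(x),h(x))$, and the type of $x^-$ is $(g(x),h(\alpha x))$. For a type $c$, let $D_c^{+}$ and $D_c^-$ be the sets of $x$ for which $x^+$, respectively $x^-$, has type $c$.
\end{definition}

The flags in a pair $\{x^+,x^-\}$ of $\theta$ have the same first coordinate $v$, and their second coordinates are the endpoints of the arc of $H_v$ given by $x$. The flags in a pair $\{x^+,(\alpha x)^-\}$ of $\theta_A$ have the same second coordinate $w$, and their first coordinates are the endpoints of the arc of $G_w$ given by $x$. Hence, for $c=(v,w)$, the number $|D_c^+|$ is the out-degree both of $w$ in $H_v$ and of $v$ in $G_w$. The number $|D^-_c|$ is the in-degree of both. In particular, the correspondence is balanced if and only if $|D_c^+|=|D_c^-|$ for every $c$.

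We can now compare our conditions with those of \cite{Mo}. For an edge bijection $\varphi$, let $\varphi(A)_v$ be the subgraph of $H$ formed by the images of the edges of $A$ at $v$. The main theorem of \cite{Mo} asserts that $G$ and $H$ are partial duals exactly when some $\varphi$ and $A$ satisfy the following.
\begin{itemize}
\item[(M1)] The restriction of $\varphi$ to $A$ satisfies Edmonds' criteria.
\item[(M2)] If $v\in\V(G)$ meets $A$, then the image of each edge at $v$ has an end in $\varphi(A)_v$, and the image of each loop at $v$ has both ends there.
\item[(M3)] If $v\in\V(G)$ does not meet $A$, then $\varphi$ carries the edges and loops at $v$ onto the edges and loops at one vertex of $H$.
\end{itemize}
These conditions allow a single end of $\varphi(e)$ to serve both endpoints of $e$, leaving the other end unconstrained.

\begin{example}\label{ex.counter}
Let $G$ have two parallel edges $1,2$ joining $u$ and $v$. Let $H$ have a loop $1$ at $a$ and an edge $2$ joining $a$ and $b$. The identity on edges satisfies (M1)--(M3) with $A=\{1\}$. However, a ribbon graph with core $G$ is an annulus or a M\"obius band, and the core of each of its partial duals either has one vertex or is isomorphic to $G$. So $G$ and $H$ are not partial duals.

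The failure persists when every vertex of both graphs meets $A$. Add to $G$ a disjoint edge $3$ with two new endpoints, add to $H$ a loop $3$ at $b$, and take $A=\{1,3\}$. Again (M1)--(M3) hold. Now $H$ is connected and $G$ is not, whereas partial duality preserves the number of components.
\end{example}

The link $H_v$ consists of $\varphi(A)_v$, with loops of $G$ counted twice, together with one loop for each remaining half-edge at $v$. Asking that it be connected forces these loops to sit on $\varphi(A)_v$, or on a single vertex if $v$ does not meet $A$. So the connectivity of the links does the work intended for (M2) and (M3). In both examples above, one of $H_u$ and $H_v$ is disconnected.

\subsection{Realizations}

\begin{definition}
A \emph{realization} of $(\varphi,A)$ is a ribbon graph $\BG$, together with identifications of $G$ and $H$ with the cores of $\BG$ and $\BG^A$. We require that edges matched by $\varphi$ are the same rectangle and that, outside $A$, half-edges matched by $\varphi$ are the same end.
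\end{definition}

Call a perfect matching $\tau$ of the flags \emph{compatible} if it pairs only flags of equal type. In that case the first coordinate of the type is constant on each cycle of $\theta\cup\tau$, and the second is constant on each cycle of $\theta_A\cup\tau$. So these two unions have at least $|\V(G)|$ and $|\V(H)|$ cycles respectively. Call a compatible matching \emph{exact} if equality holds in both cases. For an exact matching, any two flags of the same type lie on a common cycle of $\theta\cup\tau$ and on a common cycle of $\theta_A\cup\tau$.

\begin{lemma}\label{l.real}
\leavevmode
\begin{enumerate}
\item The realizations of $(\varphi,A)$ are the ribbon graphs $\BG(\tau)$ with $\tau$ exact.
\item If $(\varphi,A)$ has an orientable realization, then there is a correspondence $(\varphi',A)$, inducing the same bijection between edges, that has an exact matching of the form $\tau_\sigma$.
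\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\tau$ is exact. Label the cycles of $\theta\cup\tau$ and of $\theta_A\cup\tau$ by their constant coordinates, and identify $x$ with the side $x^+x^-$ and $\varphi(x)$ with the side $x^+(\alpha x)^-$. This makes $\BG(\tau)$ a realization.

Conversely, take a realization $\BG$. Label the corners of each rectangle as in \eqref{e.corners}, so that $x^+x^-$ is the end $x$. There are two ways to do this. For an edge of $A$, choose the one in which the free side $x^+\bar x^-$ is the half-edge $\varphi(x)$; for other edges choose either. Then $\BG=\BG(\tau)$ for some $\tau$. The type of each flag records the vertex of $\BG$ and the vertex of $\BG^A$ on which that corner lies. Each arc of $\tau$ lies on one vertex of each, so $\tau$ is compatible, and counting vertices shows that it is exact.

For (2), orient $\BG$, and choose on every rectangle the labelling in which \eqref{e.corners} follows the orientation. For $x$ in an edge of $A$, let $\varphi'(x)$ be the free side $x^+\bar x^-$; elsewhere let $\varphi'=\varphi$. The resulting matching is exact for $(\varphi',A)$ and alternates for $\sgn$.
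\end{proof}

Call a permutation $\sigma$ of $D$ \emph{admissible} if $\sigma(D_c^-)=D_c^+$ for all $c$, or equivalently if $\tau_\sigma$ is compatible. Such a permutation exists if and only if the correspondence is balanced. The cycles of $\theta\cup\tau_\sigma$ correspond to those of $\sigma$. The cycles of $\theta_A\cup\tau_\sigma$ run $x^+,(\alpha x)^-,(\sigma\alpha x)^+,\dots$, and so correspond to those of $\sigma\alpha$. Thus every admissible $\sigma$ satisfies
\begin{equation}\label{e.lower}
\cyc(\sigma)+\cyc(\sigma\alpha)\ \ge\ |\V(G)|+|\V(H)|,
\quad\text{with equality if and only if $\tau_\sigma$ is exact.}
\end{equation}

\section{Counting cycles with a matrix}\label{s.mat}

By \eqref{e.lower}, we need to minimize $\cyc(\sigma)+\cyc(\sigma\alpha)$ over the admissible permutations. We do this in a slightly more general setting. Let $\alpha$ be any permutation of a finite set $D$ with $\alpha^2=1$. A \emph{block system} is a pair of partitions $(D_c^-)$ and $(D_c^+)$ of $D$, with a common index set, such that $|D_c^-|=|D_c^+|>0$ for all $c$. Admissible permutations are defined as before.

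We work over a field $\mathbb F$ whose characteristic is either zero or larger than $\max(2,|D|)$. The field is $\mathbb Q$ unless we say otherwise.

\subsection{The duality matrix}

Let $\delta_x$, for $x\in D$, be the standard basis of $\mathbb F^D$, and define $P_\sigma$ by $P_\sigma\delta_x=\delta_{\sigma(x)}$. A $D\times D$ matrix is \emph{admissible} if it is supported on the blocks $D_c^+\times D_c^-$ and all its row and column sums equal $1$. Fix an admissible permutation $\sigma_0$ and elements $x_c\in D_c^-$ and $y_c\in D_c^+$. The \emph{generic admissible matrix} is
\begin{equation}\label{e.X}
X=P_{\sigma_0}+\sum_c\ \sum_{x\in D_c^-\setminus\{x_c\}}\ \sum_{y\in D_c^+\setminus\{y_c\}} t_{yx}\,(\delta_y-\delta_{y_c})(\delta_x-\delta_{x_c})\tr ,
\end{equation}
where the $t_{yx}$ are independent indeterminates. Every admissible matrix is a specialization of $X$.

\begin{definition}\label{d.T}
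Let $B$ be the $0$--$1$ incidence matrix whose rows are the elements of $D$ and whose columns are the orbits of $\alpha$. For a $D\times D$ matrix $Y$, put
\[ T(Y)=\begin{pmatrix} Y-Y\tr & (I-Y\tr)B\\ B\tr(Y-I)&0\end{pmatrix}. \]
The \emph{duality matrix} of a balanced correspondence is $T(\varphi,A)=T(X)$, where $X$ is the generic admissible matrix for the blocks given by the types. Its rank and nullity are taken over the field of rational functions in the $t_{yx}$.
\end{definition}

\begin{example}
Let $G$ and $H$ each be a single loop, and let $A=\E(G)$. There is one type, and
\[ X=\begin{pmatrix}t&1-t\\1-t&t\end{pmatrix},\qquad B=\begin{pmatrix}1\\1\end{pmatrix}. \]
So $T(X)$ is the $3\times3$ zero matrix, and its nullity exceeds $|\V(G)|+|\V(H)|=2$. Indeed, a loop is dual to a loop only in the projective plane.
\end{example}

The matrix is designed to count cycles at permutation matrices.

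\begin{lemma}\label{l.null}
For every permutation $\sigma$ of $D$, we have $\nul T(P_\sigma)=\cyc(\sigma)+\cyc(\sigma\alpha)$.
\end{lemma}
\begin{proof}
Write $P=P_\sigma$ and $Q=P_\alpha$. The map $\lambda\mapsto s=B\lambda$ is a bijection onto the vectors fixed by $Q$, and $B\tr y=0$ if and only if $(I+Q)y=0$. Also $P\tr=P^{-1}$ and $P-P^{-1}=(I-P^{-1})(P+I)$. So the kernel of $T(P)$ is isomorphic to the space of pairs $(u,s)$ with
\begin{equation}\label{e.ker}
(I-P^{-1})\bigl((P+I)u+s\bigr)=0,\qquad (I+Q)(P-I)u=0,\qquad (I-Q)s=0 .
\end{equation}
Make the invertible substitution $p=\frac12((P+I)u+s)$, $q=u-p$. The first equation says that $Pp=p$. Given this, we have $(P-I)u=(P-I)q$ and $s=-(P+I)q$, so the other two equations become
\[ (I+Q)(P-I)q=0,\qquad (I-Q)(P+I)q=0 . \]
Their sum is $2(P-Q)q=0$. Conversely, $Pq=Qq$ implies both of them, because $Q^2=I$. Hence \eqref{e.ker} is equivalent to $Pp=p$ and $QPq=q$. The solution space has dimension $\cyc(\sigma)+\cyc(\alpha\sigma)$, and $\alpha\sigma$ is conjugate to $\sigma\alpha$.
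\end{proof}

\subsection{From matrices to permutations}

\begin{theorem}\label{t.rank}
For every block system,
\[ \nul T(X)=\min\{\cyc(\sigma)+\cyc(\sigma\alpha):\sigma\text{ admissible}\}. \]
\end{theorem}

One inequality follows by specialization. For the other, we must show that the generic rank is attained at a permutation matrix. The Pfaffians that detect the rank of $T(Y)$ are linear in the minors of $Y$. It will therefore be enough to show that the list of all minors of $X$ is a linear combination of the corresponding lists for admissible permutations.

For a matrix $Y$ over a field $K\supseteq\mathbb F$, let $\Lambda(Y)$ be the induced endomorphism of the exterior algebra of $K^D$. Its non-zero entries are minors of $Y$, every minor (including the empty one) occurs as an entry, and $\Lambda(YY')=\Lambda(Y)\Lambda(Y')$. The next lemma is in essence the classical fact that the exterior powers of the standard representation of a symmetric group are irreducible and distinct (see \cite[Proposition~3.12 and Exercise~4.6]{FH}). We give a direct proof that covers all our fields.

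\begin{lemma}\label{l.span}
If $Y$ is an admissible matrix over $K$, then $\Lambda(Y)$ is a $K$-linear combination of the $\Lambda(P_\sigma)$ with $\sigma$ admissible.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the group of permutations that preserve every $D_c^+$. The span $\mathcal R$ of the $\Lambda(P_\pi)$, for $\pi\in\Gamma$, is an algebra containing the identity. Let $\mathcal N$ be the space of matrices that are supported on the blocks $D_c^+\times D_c^+$ and have all row and column sums zero. Then $Y=(I+N)P_{\sigma_0}$ for some $N\in\mathcal N$, and the admissible permutations form the coset $\Gamma\sigma_0$. It suffices to prove that $\Lambda(I+N)\in\mathcal R$.

For any matrix $N$, let $\partial N$ be the derivation of the exterior algebra that extends $N$. The map $\partial$ is linear and preserves commutators. If $N$ has rank at most one, then
\begin{equation}\label{e.one}
\Lambda(I+N)=I+\partial N ,
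\end{equation}
since in the expansion of $(u_1+Nu_1)\wedge\dots\wedge(u_j+Nu_j)$ every term containing $N$ twice vanishes.

\claim{1} $\partial N\in\mathcal R$ for all $N\in\mathcal N$.

\claimproof{1} The set $\mathcal L=\{N:\partial N\in\mathcal R\}$ is a vector space closed under commutators. Let $x,z$ be distinct elements of one set $D_c^+$, and put $r=\delta_x-\delta_z$. The transposition $(x\,z)$ has matrix $I-rr\tr$, so $rr\tr\in\mathcal L$ by \eqref{e.one}. If $y$ is a third element of $D_c^+$ and $s=\delta_y-\delta_z$, then $r\tr s=1$, and therefore
\[ 2rs\tr=rr\tr+ss\tr-(r-s)(r-s)\tr+[rr\tr,ss\tr]\ \in\ \mathcal L . \]
The matrices $rr\tr$ and $rs\tr$ span $\mathcal N$, which proves the claim.

\claim{2} For $N\in\mathcal N$, the matrix $I+N$ is a product of matrices $I+N'$ with $N'\in\mathcal N$ of rank at most one.

\claimproof{2} As $|D_c^+|\neq0$ in $K$, the space $K^{D_c^+}$ is the direct sum of the constant vectors and the space $W_c$ of vectors with sum zero. The matrices in $I+\mathcal N$ are exactly those that fix the constant vectors of each block and map each $W_c$ into itself. By Gaussian elimination, every endomorphism of $W_c$ is a product of maps that differ from the identity by a map of rank at most one. This proves the claim.

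\medskip
By \eqref{e.one} and Claim 1, each factor in Claim 2 has $\Lambda(I+N')\in\mathcal R$. Hence $\Lambda(I+N)\in\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rank}]
Each admissible $P_\sigma$ is a specialization of $X$, so $\rank T(P_\sigma)\le\rank T(X)$. By Lemma~\ref{l.null}, it remains to find one for which equality holds.

Let $K$ be the field of rational functions over $\mathbb F$ in the $t_{yx}$, and let $n\le 2|D|$ be the order of $T(X)$. Identify skew-symmetric $n\times n$ matrices with $\Lambda^2K^n$, so that $ab\tr-ba\tr$ corresponds to $a\wedge b$. A matrix of rank $2k$ corresponds to a form $a_1\wedge b_1+\dots+a_k\wedge b_k$ in independent vectors. Since $k!\ne0$ in $K$, its $m$th power is non-zero if and only if $m\le k$.

We have
\begin{equation}\label{e.split}
T(Y)=T(0)+LYR\tr-RY\tr L\tr,\qquad\text{where}\quad L=\begin{pmatrix}I\\B\tr\end{pmatrix},\quad R=\begin{pmatrix}I\\0\end{pmatrix}.
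\end{equation}
So the form corresponding to $T(Y)$ is $\omega(Y)=\omega(0)+\eta(Y)$, where $\eta(Y)=\sum_{y,x}Y_{yx}\,\ell_y\wedge r_x$, and $\ell_y$ and $r_x$ are the columns of $L$ and $R$. Order $D$, and for $S\subseteq D$ let $\ell_S$ and $r_S$ be the ordered wedge products of the columns indexed by $S$. Expanding the product gives
\[ \eta(Y)^j=(-1)^{j(j-1)/2}\,j!\sum_{|S|=|S'|=j}\det Y[S,S']\ \ell_S\wedge r_{S'} . \]
Forms of degree two commute. By the binomial theorem, there is therefore, for each $m$, a $K$-linear map $\Phi_m$ such that $\omega(Y)^m=\Phi_m(\Lambda(Y))$ for all $Y$.

Let $2m=\rank T(X)$, so that $\Phi_m(\Lambda(X))\ne0$. By Lemma~\ref{l.span}, $\Phi_m(\Lambda(P_\sigma))\ne0$ for some admissible $\sigma$. For this $\sigma$ we have $\rank T(P_\sigma)\ge 2m$.
\end{proof}

To compute the rank we use a result of Soma, which rests on the work of Geelen, Iwata and Murota \cite{GI,GIM}.

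\begin{theorem}[Soma \cite{So}]\label{t.soma}
Let $T_0,T_1,\dots,T_k$ be skew-symmetric matrices over a field, where $T_1,\dots,T_k$ have rank two. The rank of $T_0+\sum_i t_iT_i$, for independent indeterminates $t_i$, can be computed deterministically with polynomially many field operations.
\end{theorem}

\begin{corollary}\label{c.alg}
The number $\nul T(X)$, and an admissible permutation that attains the minimum in Theorem~\ref{t.rank}, can be found in deterministic polynomial time.
\end{corollary}
\begin{proof}
By Theorem~\ref{t.rank}, the nullity is the same for all the fields we allow. We may thus work modulo a prime $p>\max(2,|D|)$ of size $O(|D|)$. By \eqref{e.X} and \eqref{e.split}, each indeterminate of $T(X)$ multiplies a skew-symmetric matrix of rank at most two, so Theorem~\ref{t.soma} applies.

To find a minimizer, choose $x$ in a set $D_c^-$ with at least two elements. For each $y\in D_c^+$, refine the block system by splitting off $\{x\}$ and $\{y\}$ as a new pair of blocks. Every admissible permutation is admissible for one of these refinements, so one of them has the same nullity as before. Pass to it and repeat. After at most $|D|^2$ further rank computations all blocks are singletons, and they specify the permutation.
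\end{proof}

\section{Partial duality for graphs}\label{s.pdg}

\subsection{The characterization}

\begin{definition}\label{d.odd}
A \emph{circuit} of a correspondence is a cyclic sequence $f_1,f_1',\dots,f_k,f_k'$ of distinct flags, with $k\ge1$, such that for each $i$ (modulo $k$) the flags $f_i$ and $f_i'$ belong to the same edge, and $f_i'$ and $f_{i+1}$ have the same type. The circuit is \emph{odd} if $\sgn f_i=\sgn f_i'$ for an odd number of indices $i$.
\end{definition}

Thus an odd circuit crosses rectangles diagonally an odd number of times. For any signing $\varepsilon$, a circuit is odd if and only if
\begin{equation}\label{e.odd}
\prod_{i}\bigl(-\varepsilon(f_i)\varepsilon(f_i')\bigr)=\prod_i\bigl(-\varepsilon(f_i')\varepsilon(f_{i+1})\bigr)=-1 .
\end{equation}
The two products are always equal, as they contain the same signs.

\begin{theorem}\label{t.main}
Let $G$ and $H$ be graphs.
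\begin{enumerate}
\item A correspondence has a realization if and only if all its links are Eulerian.
\item A correspondence has a non-orientable realization if and only if all its links are Eulerian and it has an odd circuit.
\item Let $\psi:\E(G)\to\E(H)$ be a bijection and let $A\subseteq\E(G)$. Some correspondence $(\varphi,A)$ inducing $\psi$ has an orientable realization if and only if some correspondence $(\varphi,A)$ inducing $\psi$ is balanced and satisfies $\nul T(\varphi,A)=|\V(G)|+|\V(H)|$.
\end{enumerate}
For a given correspondence, each of the three conditions can be tested, and a realization of the stated kind constructed when it holds, in deterministic polynomial time.
\end{theorem}

Every pair $\BG$, $\BG^A$ realizes some correspondence between its cores, so this theorem implies Theorem~\ref{t.intro}. We treat the three parts in turn.

The first two rely on \emph{switching}, which means replacing two pairs of $\tau$ by one of the two other pairings of their four flags. If the four flags have the same type, this preserves compatibility. Consider the effect on $\theta\cup\tau$, or on $\theta_A\cup\tau$. If the two pairs lie on different cycles, both switches merge those cycles. If they lie on the same cycle, one switch splits it and the other leaves it a single cycle. The proof of (1) is the exchange argument behind Edmonds' theorem (see also \cite{BGMV}), applied to our links.

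\begin{proof}[Proof of Theorem~\ref{t.main}\textup{(1)}]
For a compatible $\tau$, the cycles of $\theta\cup\tau$ with first coordinate $v$ partition the edges of $H_v$ into closed trails. Each passage of a trail through $w$ is a pair of $\tau$ of type $(v,w)$. The same holds for $\theta_A\cup\tau$ and the links $G_w$.

\emph{Necessity.} By Lemma~\ref{l.real} there is an exact matching. It traces each link as a single closed trail.

\emph{Sufficiency.} The number of flags of type $(v,w)$ is the degree of $w$ in $H_v$, which is even. So a compatible $\tau$ exists. Suppose that $\tau$ is not exact, say because $H_v$ is divided into several trails. As $H_v$ is connected, two of these trails share a vertex $w$. This gives two pairs of $\tau$ of type $(v,w)$ on different cycles of $\theta\cup\tau$. Both switches at these pairs merge the two cycles, and at least one of them does not increase the number of cycles of $\theta_A\cup\tau$. The case of a link $G_w$ is symmetric. So we can lower the total number of cycles until $\tau$ is exact, using $O(|D|)$ switches. Now apply Lemma~\ref{l.real}.
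\end{proof}

For (2), the plan is to start from an orientable realization and create a M\"obius band with one switch. This works provided that the two pairs involved do not separate the medial graph. A shortest odd circuit will supply two such pairs.

\begin{proof}[Proof of Theorem~\ref{t.main}\textup{(2)}]
\emph{Necessity.} The links are Eulerian by (1). Let $\tau$ be exact with $\BG(\tau)$ non-orientable. Call an edge of $M(\tau)$ \emph{negative} if its two flags have the same value of $\sgn$. If every cycle of $M(\tau)$ had an even number of negative edges, then the negative edges would form a cut. Reversing the signs on one side of this cut would give a signing for which $\tau$ alternates, contrary to Lemma~\ref{l.or}. So some cycle has an odd number of negative edges. Its flags form a circuit, which is odd by \eqref{e.odd}.

\emph{Sufficiency.} By (1) there is an exact matching $\tau$. We may assume that it alternates for a signing $\varepsilon$, since otherwise we are done. Take a shortest odd circuit $f_1,f_1',\dots,f_k,f_k'$, and let $c_i$ be the common type of $f_i'$ and $f_{i+1}$. The $c_i$ are distinct. Indeed, if $c_i=c_j$ with $i<j$, then $f_{i+1},\dots,f_j'$ and the rest of the sequence are two shorter circuits, and one of them is odd.

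By \eqref{e.odd}, we may number the circuit so that $a=f_k'$ and $b=f_1$ satisfy $\varepsilon(a)=\varepsilon(b)$. These flags then lie in different pairs $p=\{a,a'\}$ and $q=\{b,b'\}$ of $\tau$, both of type $c_k$. By exactness, $p$ and $q$ lie in the same component $C$ of $M(\tau)$.

\claim{1} $C$ remains connected when $p$ and $q$ are deleted.

\claimproof{1} Suppose not, and let $S$ be the vertex set of one of the resulting components. We say that a flag is in $S$ if its rectangle is. All degrees in $M(\tau)$ are even, so both $p$ and $q$ leave $S$. The values of $\varepsilon$ sum to zero on each rectangle and on each pair of $\tau$. Hence the flag of $p$ in $S$ and the flag of $q$ in $S$ have opposite signs. It follows that exactly one of $a$ and $b$ is in $S$.

Follow the circuit from $f_1=b$ to $f_k'=a$. Since $f_i$ and $f_i'$ share a rectangle, there is a $j<k$ such that exactly one of $f_j'$ and $f_{j+1}$ is in $S$. These two flags have the same type, so they lie on one cycle of $\theta\cup\tau$. That cycle leaves $S$, and so it uses $p$ or $q$. Therefore $c_j$ and $c_k$ have the same first coordinate. The same argument with $\theta_A\cup\tau$ shows that they have the same second coordinate. This contradicts $c_j\ne c_k$.

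\medskip
Let $\tau'$ be obtained from $\tau$ by replacing $p$ and $q$ with $\{a,b\}$ and $\{a',b'\}$.

\claim{2} $\tau'$ is exact, and $\BG(\tau')$ is non-orientable.

\claimproof{2} The pairs $p$ and $q$ lie on one cycle of $\theta\cup\tau$, and the values of $\varepsilon$ alternate along it. Deleting $p$ and $q$ leaves two paths, each with end flags of opposite sign. So one path joins $a$ to $b'$ and the other joins $b$ to $a'$. The new pairs close these paths up into a single cycle. The same holds for $\theta_A\cup\tau$, so $\tau'$ is exact.

Suppose that $\tau'$ alternates for a signing $\varepsilon'$. The product $\varepsilon\varepsilon'$ is constant on each rectangle, and on each pair of $\tau$ other than $p$ and $q$. By Claim 1 it is constant on the flags of $C$. Then $\varepsilon'(a)=\varepsilon'(b)$, which is impossible since $\{a,b\}\in\tau'$. The claim now follows from Lemma~\ref{l.or}.

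\medskip
This proves sufficiency. For the algorithm, construct an exact $\tau$ as in (1), and test $\tau$ and all matchings one switch away from it for exactness and non-orientability. We have shown that one of them passes if and only if there is an odd circuit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}\textup{(3)}]
\emph{Necessity.} By Lemma~\ref{l.real}(2), we may choose $\varphi$, inducing $\psi$, so that some $\tau_\sigma$ is exact. Then $\sigma$ is admissible, so $(\varphi,A)$ is balanced. By \eqref{e.lower}, the minimum in Theorem~\ref{t.rank} equals $|\V(G)|+|\V(H)|$. Hence so does $\nul T(\varphi,A)$.

\emph{Sufficiency.} By Theorem~\ref{t.rank}, some admissible $\sigma$ gives equality in \eqref{e.lower}. Then $\tau_\sigma$ is exact, and $\BG(\tau_\sigma)$ is an orientable realization by Lemmas~\ref{l.or} and~\ref{l.real}. The algorithmic statement follows from Corollary~\ref{c.alg}.
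\end{proof}

\subsection{Maximum genus}

When the rank condition fails, the nullity measures how far the correspondence is from having a realization of the form $\BG(\tau_\sigma)$.

\begin{theorem}\label{t.def}
Let $(\varphi,A)$ be balanced, and suppose that every link $H_v$ is connected. Among the admissible permutations $\sigma$ that are rotation systems of $G$, the least number of vertices of $\BG(\tau_\sigma)^A$ is $\nul T(\varphi,A)-|\V(G)|$. An optimal rotation system can be found in polynomial time.
\end{theorem}
\begin{proof}
An admissible $\sigma$ is a rotation system of $G$ exactly when $\cyc(\sigma)=|\V(G)|$, and $\BG(\tau_\sigma)^A$ has $\cyc(\sigma\alpha)$ vertices. So the lower bound follows from Theorem~\ref{t.rank}.

Take a minimizer $\sigma$ from Corollary~\ref{c.alg}, and suppose that it has several cycles at $v$. Since $H_v$ is connected, two of them contain elements $x$ and $x'$ of a common set $D^-_{(v,w)}$. The permutation $\sigma'=\sigma\circ(x\,x')$ is admissible and has one cycle fewer than $\sigma$. Also $\sigma'\alpha$ differs from $\sigma\alpha$ by a transposition, so it has at most one cycle more. Thus $\sigma'$ is again a minimizer. Repeat until $\cyc(\sigma)=|\V(G)|$.
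\end{proof}

\begin{example}
Let $G$ consist of two disjoint loops joined by an edge, let $H$ have one vertex and three loops, and let $A=\E(G)$. Every correspondence is balanced and has Eulerian links, and the Euler characteristic is $2-3+1=0$. So none of these data excludes the torus. However, every rotation system of $G$ has three faces, so Theorem~\ref{t.def} gives $\nul T(\varphi,A)=5\ne3$. On the other hand, if $\{x,\bar x\}$ is a loop of $G$, then $x^+,\bar x^+$ is an odd circuit. The two graphs are dual in the Klein bottle and in no other surface.
\end{example}

A cellular embedding of a digraph is \emph{directed} if incoming and outgoing half-edges alternate around each vertex \cite{BCMM}.

\begin{corollary}\label{c.genus}
Let $G$ be a connected digraph with $m\ge1$ arcs in which in-degree equals out-degree at every vertex. Let $H$ be the dipole with $m$ edges and vertices $a,b$. Let $\varphi$ send tails to $a$ and heads to $b$, and put $T=T(\varphi,\E(G))$. Then the maximum genus of an orientable directed embedding of $G$ is
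\[ \tfrac12\,(m+2-\nul T), \]
and an embedding of this genus can be found in deterministic polynomial time. In particular, $G$ has a bi-eulerian directed embedding if and only if $\nul T=|\V(G)|+2$.
\end{corollary}
\begin{proof}
The set $D^+_{(v,a)}=D^-_{(v,b)}$ consists of the tails at $v$, and $D^+_{(v,b)}=D^-_{(v,a)}$ consists of the heads at $v$. So the correspondence is balanced, and a rotation system is admissible exactly when it alternates between heads and tails. Each $H_v$ is connected, and the vertices of the natural dual are the faces. Now apply Theorem~\ref{t.def} and Euler's formula.

The function $h$ is constant on each cycle of $\sigma\alpha$, so each face is traced either entirely by tails or entirely by heads. Hence there are exactly two faces if and only if the embedding is bi-eulerian.
\end{proof}

If instead $G$ is any connected graph and $H$ has one vertex, then every rotation system is admissible. The same formula then gives the ordinary maximum genus, for which an algorithm was already known \cite{FGM}.

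\subsection{Finding a correspondence}

Deciding whether two planar graphs are dual is NP-complete when no bijection is given \cite{ABR}. Our problems are hard even when the bijection between edges is given.

\begin{theorem}\label{t.np}
The following problems are NP-complete.
\begin{enumerate}
\item Given $G$, $H$ and a bijection between their edges, decide whether the bijection comes from a partial duality. This holds even if $H$ is a dipole, and also if the ribbon graphs are required to be orientable.
\item Given connected graphs $G$, $H$ and a bijection between their edges that satisfies Edmonds' criteria, decide whether the bijection comes from a natural duality in an orientable surface. This holds even if $H$ has three vertices.
\end{enumerate}
\end{theorem}

In both cases a realization is a certificate, so only hardness needs proof.

\begin{proof}[Proof of Theorem~\ref{t.np}\textup{(1)}]
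Hamiltonicity of simple cubic graphs is NP-complete \cite{GJT}. Let $G$ be such a graph, and let $H$ be the dipole with vertices $a,b$ and $|\E(G)|$ edges. All edge bijections are equivalent under automorphisms of $H$.

Suppose that $A$ is a Hamilton cycle of $G$. Thicken it to an annulus. Attach each remaining edge with one end on each boundary circle, twisting it if necessary to keep the surface orientable. The resulting ribbon graph $\BG$ has core $G$, and $\BG^A$ has core $H$.

Conversely, let $(\varphi,A)$ be a correspondence with Eulerian links. Suppose that some vertex $v$ of $G$ meets no edge of $A$. If $x$ is a half-edge at $v$, then in the link $G_{h(x)}$ the vertex $v$ meets only loops, so it is the only vertex of that link. Every edge of $G$ has a half-edge that is sent to $h(x)$. So every edge of $G$ meets $v$, which is impossible. Hence $A$ meets every vertex, and $G_a$ is the graph $(\V(G),A)$ with some loops added. Since $G_a$ is Eulerian and $G$ is cubic, $A$ is a Hamilton cycle.
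\end{proof}

For (2), we encode a colouring problem in the balance condition. We then add enough edges to guarantee the rank condition, inserting them in adjacent pairs as in Xuong's construction \cite{Xu}.

\begin{proof}[Proof of Theorem~\ref{t.np}\textup{(2)}]
Given a non-empty family of triples, it is NP-complete to decide whether their elements can be split into two classes so that no triple lies within one class \cite{Lo}. From such a family we build a graph $G_0$ whose edges have colours $1,2,3$, read modulo $3$.
\begin{itemize}
\item For an element that lies in $k$ triples, take a cycle $p_1q_1\cdots p_kq_k$ whose edges have colours $2$ and $3$ alternately.
\item For each triple $C$, take vertices $u_C$ and $u'_C$, joined by one edge of colour $2$ and one of colour $3$.
\item If $C$ is the $j$th triple containing a given element, join the vertex $p_j$ of that element to $u_C$, and its vertex $q_j$ to $u'_C$, by edges of colour $1$.
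\end{itemize}
For an orientation of $G_0$, let $d_i(v)$ be the out-degree minus the in-degree of $v$ in colour $i$. Call the orientation \emph{level} if $d_1(v)=d_2(v)=d_3(v)$ for every $v$.

\claim{1} $G_0$ has a level orientation if and only if the elements can be split as required.

\claimproof{1} Each vertex on the cycle of an element meets one edge of each colour, so in a level orientation it is a source or a sink. On each cycle, then, either all the $p_j$ are sources and all the $q_j$ are sinks, or the reverse. This splits the elements into two classes. As $d_1(u_C)=d_2(u_C)=\pm1$, the three elements of $C$ are not all in one class.

Conversely, a valid splitting orients the cycles and the edges of colour $1$ in this way, and gives $d_1(u_C)=-d_1(u'_C)=\pm1$. Direct both edges between $u_C$ and $u'_C$ out of the vertex with $d_1=1$. The orientation is level, and the claim is proved.

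\medskip
Let $G_1$ consist of two disjoint copies of $G_0$. Form $G$ by adding vertices $z_1,z_2,z_3$, each joined to every vertex of $G_1$ by two parallel edges. Let $H$ have vertices $1,2,3$, an edge joining $i$ and $i+1$ for each edge of colour $i$ in $G_1$, and a loop at $i$ for each edge at $z_i$. Take the evident edge bijection and $A=\E(G)$.

Every vertex $v$ of $G_1$ has odd degree in each colour. So $H_v$ is a triangle with odd edge multiplicities and some loops, while $H_{z_i}$ has one vertex. The link of the vertex $i$ of $H$ consists of the edges of colours $i-1$ and $i$, together with the edges at $z_i$ taken twice. All these links are Eulerian, so Edmonds' criteria hold.

\claim{2} The bijection comes from a duality in an orientable surface if and only if $G_0$ has a level orientation.

\claimproof{2} Given a half-edge bijection $\varphi$ that induces our edge bijection, orient each edge of colour $i$ so that its tail is sent to $i$. Every orientation of $G_1$ arises in this way. In $H_v$, the out-degree minus the in-degree of $i$ is $d_i(v)-d_{i-1}(v)$. So $\varphi$ is balanced if and only if the orientation of $G_1$ is level. Necessity now follows from Theorem~\ref{t.main}(3).

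For sufficiency, give both copies of $G_0$ the same level orientation, and for the moment ignore the edges at the $z_i$. Each $H_v$ has a directed Euler tour. Use it as the rotation at $v$, making the same choices in the two copies. This rotation system of $G_1$ is admissible, so $h$ is constant on each face; call its value the colour of the face. An edge of colour $i$ lies between faces of colours $i$ and $i+1$. Each vertex has one or two corners in faces of each colour. The number $r_i$ of faces of colour $i$ is even, because the two copies are embedded alike.

We now insert the edges at $z_i$, always preserving orientability. An edge inserted between corners of different faces merges them, and an edge inserted between two corners of one face splits it.

Choose one corner in each face of colour $i$. Attach $z_i$ to the first of these corners by a pendant edge, and then join $z_i$ to each of the others. This merges the faces of colour $i$ into one, and uses $r_i$ edges, at most two at any vertex of $G_1$. The number of edges at $z_i$ still to be inserted is $2|\V(G_1)|-r_i$, which is even. Insert them two at a time, at corners of colour $i$. The first edge splits the face into two faces, each with a corner at $z_i$. The second, say $vz_i$, can therefore be placed between a corner at $v$ in one of these faces and a corner at $z_i$ in the other, which merges them again.

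Doing this for $i=1,2,3$ gives an orientable embedding of $G$ with one face of each colour. Every edge at $z_i$ has the face of colour $i$ on both sides. So the dual is $H$, under the given bijection.

\medskip
The two claims complete the reduction.
\end{proof}

We do not know whether the problem in Theorem~\ref{t.np}(2) remains hard when $H$ has two vertices. That case includes orientable bi-eulerian embeddings of undirected graphs, which Corollary~\ref{c.genus} decides only once the edges have been directed.

\end{document}
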